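# Wigner Negativity and $\mathbb Z_{n+1}$ Interference under the Full Kerr Hamiltonian in Doubly Pumped Intraresonance Microresonators

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a doubly pumped Kerr microresonator with quantized pumps, photon loss, self-phase modulation (SPM) and cross-phase modulation (XPM). Earlier simulations of the four-mode branch found that SPM and XPM remove the Wigner negativity of the individual lines. We prove that strong coherent pumps nevertheless produce large negativity, without phase compensation or heralding. For any number $n\ge2$ of generated lines and $N\gg1$ photons per pump, the generated field approaches an explicit pure $\mathbb Z_{n+1}$-symmetric cubic-phase state. Its negative volume grows at least as $N^{n/8}$, up to logarithms. One supermode is Wigner negative on its own. For $n=2$ the negative volume of this supermode reaches the ideal-cat value $1/\pi$ asymptotically, although each line becomes thermal. For $n=2$ we also prove that $\mathbb Z_3$ interference survives macroscopic pump depletion, for every fixed ratio of loss to Kerr coupling.

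## I. Introduction

Two pump tones in a Kerr microresonator can generate $n$ equally spaced lines between them, with $n+1$ symmetry-related choices of phase [1,2]. A natural quantum question is whether these choices interfere.

Singh and Teretenkov [3] addressed it with quantized pumps and identified the residual $\mathbb Z_{n+1}$ symmetry. Simulating $n=2$ with nine photons per pump, they found cat-like negative Wigner functions in a model without SPM and XPM. With the full Hamiltonian, the single-line Wigner functions became non-negative. They left open the effect of dissipation and the identification of a regime in which photon conversion dominates uncompensated Kerr phase diffusion. The same authors studied $n=1$ numerically, including loss [4]. Pure non-Gaussian states in the doubly pumped setting are also treated in Ref. [5], which we know only through its citation in Ref. [2].

Our analysis uses several established ideas. Squeezing or an unstable potential can amplify a weak nonlinearity into a cubic phase [6,7]. Factoring out the Gaussian evolution is standard in numerical work on pump depletion [8,9]. The semiclassical estimates follow the approach of Refs. [10,11], and spreading along an unstable manifold at logarithmic times is known from Ref. [12]. Photon-counting witnesses of negativity were developed in Ref. [13].

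Here we establish three results for the full Hamiltonian of Ref. [3].

1. Before depletion, the generated state has a closed form with a fidelity bound, for every $n\ge2$.
2. This state has unbounded joint negativity and a Wigner-negative supermode. For $n=2$, single-line Wigner functions do not reveal the effect.
3. For $n=2$, the joint negativity stays bounded away from zero as $N\to\infty$ when a finite fraction of the pumps is converted.

Section II introduces the model, and Sec. III derives the state. Section IV defines the diagnostics. Sections V and VI treat the negativity before and during depletion. The Appendix proves the semiclassical limit used in Sec. VI.

## II. Multimode Kerr Hamiltonian and photon loss

Put $\hbar=1$, $d=n+1$ and $\omega=e^{2\pi i/d}$, with $n\ge2$ fixed. Modes $0$ and $d$ are the pumps, and modes $1,\dots,n$ are generated. The dynamics is

$$
\hat H=\frac g2\sum_{i+j=k+l}\hat a_i^\dagger\hat a_j^\dagger\hat a_k\hat a_l,\qquad
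\frac{d\rho}{dt}=-i[\hat H,\rho]+\gamma\sum_{\mu=0}^{d}\mathcal D[\hat a_\mu]\rho, \tag{1}
$$

where $g>0$ and $\mathcal D[\hat a]\rho=\hat a\rho\hat a^\dagger-\frac12\{\hat a^\dagger\hat a,\rho\}$. Each pump starts in the coherent state $|\sqrt N\rangle$, and the other modes start in vacuum. Other pump phases follow from the symmetry $\hat a_\mu\to e^{i(\beta_0+\beta_1\mu)}\hat a_\mu$.

The total photon number remains Poissonian with mean $2A^2$, where $A^2=Ne^{-\gamma t}$. All moments used below are therefore finite. We use the normalized quantities

$$
\Gamma=\gamma/g,\qquad s=g\int_0^tA^2\,dt',\qquad\text{so that}\quad A^2=N-\Gamma s .
$$

The letters $c$ and $C$ denote positive constants independent of $N$.

### A. Discrete $\mathbb Z_{n+1}$ selection rule

The operator $\hat U=\omega^{\sum_\mu\mu\hat n_\mu}$ acts only on the generated modes. It commutes with $\hat H$, $\hat a_0$, $\hat a_d$ and $\rho(t)$. Let $\hat\Pi$ project onto $\hat U=1$.

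Initially $\hat\Pi\rho=\rho$, and only the loss of a generated photon can change this. In particular, neither SPM nor XPM affects it. For $n=2$ the condition $\hat U=1$ reads $n_1\equiv n_2\pmod 3$.

### B. Explicit decomposition around the pumps

With all sums running over generated indices,

$$
\begin{aligned}
\hat H/g={}&\tfrac12(\hat a_0^{\dagger2}\hat a_0^2+\hat a_d^{\dagger2}\hat a_d^2)+2\hat n_0\hat n_d+2(\hat n_0+\hat n_d)\sum_\mu\hat n_\mu\\
&+\Big[\hat a_0\hat a_d\sum_\mu\hat a_\mu^\dagger\hat a_{d-\mu}^\dagger+\hat a_0^\dagger\!\!\sum_{k+l=j}\!\!\hat a_j^\dagger\hat a_k\hat a_l+\hat a_d^\dagger\!\!\sum_{k+l=j+d}\!\!\hat a_j^\dagger\hat a_k\hat a_l+{\rm H.c.}\Big]\\
&+\text{quartic terms in the generated modes.}
\end{aligned}
$$

Rotate all modes at the frequency $3gA^2$. Write $\hat a_\mu=A+\hat b_\mu$ for the pumps and $\hat a_\mu=\hat b_\mu$ otherwise. The linear terms cancel, leaving the exact equation

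$$
\frac{d\rho}{ds}=-i\Big[\hat H_2+\frac{\hat H_3}{A}+\frac{\hat H_4}{A^2},\rho\Big]+\frac{\Gamma}{A^2}\sum_\mu\mathcal D[\hat b_\mu]\rho . \tag{2}
$$

Here $\hat H_k$ is a polynomial of degree $k$ with coefficients independent of $N$.

Introduce

$$
\hat c_x=d^{-1/2}\sum_{\mu=1}^n\omega^{\mu x}\hat a_\mu
=\frac{e^{-i\pi/3}}{\sqrt3}\,\hat q_x+e^{i\pi/3}\hat p_x,\qquad x=0,\dots,n,
$$

with $\hat q_x$ and $\hat p_x$ Hermitian. The vectors $\hat q$ and $\hat p$ are canonical position and momentum on the $n$-dimensional hyperplane $\sum_xq_x=0$. In the $q$ representation the vacuum is

$$
G(q)\,e^{i|q|^2/(4\sqrt3)},\qquad G(q)=(2\pi)^{-n/4}e^{-|q|^2/4}.
$$

The generated part of $\hat H_2$ is $\sum_x(\hat c_x^\dagger\hat c_x+\hat c_x^2+\hat c_x^{\dagger2})$. Write the pump fluctuations as $\hat b_\mu=(\hat X_\mu+i\hat P_\mu)/\sqrt2$. Up to a constant,

$$
\hat H_2=\frac\lambda2(\hat q\cdot\hat p+\hat p\cdot\hat q)+\hat X_0^2+\hat X_d^2+4\hat X_0\hat X_d,\qquad\lambda=\sqrt3 . \tag{3}
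$$

The part of $\hat H_3$ without pump operators is $\sqrt d\sum_x(\hat c_x^\dagger\hat c_x^2+{\rm H.c.})$. Hence

$$
\hat H_3=\sqrt{d/27}\;V(\hat q)+\hat H_3',\qquad V(q)=\sum_xq_x^3, \tag{4}
$$

where every monomial of $\hat H_3'$ has at most two factors of $\hat q$.

## III. Interaction-picture solution before depletion

The quadratic Hamiltonian amplifies $\hat q$ by $e^{\lambda s}$. In $\hat H_3$, conversion enters with three powers of this gain, while pump noise enters with at most two. We therefore define

$$
|\phi_s\rangle=e^{-i\hat H_2s}e^{-i\kappa V(\hat q)}|0\rangle,\qquad
\kappa(s)=\sqrt{\frac d{27}}\int_0^s\frac{e^{3\lambda s'}}{A(s')}\,ds' . \tag{5}
$$

Without loss, $\kappa=\sqrt{d/N}\,(e^{3\lambda s}-1)/27$. The state (5) is a product of a Gaussian pump state and a generated state $|\psi_s\rangle$. Since $\hat U$ permutes the $\hat c_x$ cyclically, $\hat U|\psi_s\rangle=|\psi_s\rangle$. Let $\rho_{\rm gen}$ be the exact reduced state of the generated modes.

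**Result 1.** *With $C$ depending only on $n$,*

$$
1-\langle\psi_s|\rho_{\rm gen}|\psi_s\rangle\le\varepsilon:=C\,\frac{(1+s)^2e^{4\lambda s}+\Gamma e^{2\lambda s}}{N}. \tag{6}
$$

*Proof.* We may assume that the fraction in Eq. (6) is at most one. Then $e^{4\lambda s}\le N$, $A^2\ge N/2$ and $e^{-\lambda s}\kappa\le C$.

The state $\phi_s$ evolves under $\hat H_2+\sqrt{d/27}\,V(\hat q)/A$. The omitted Hamiltonian is $\hat R=\hat H_3'/A+\hat H_4/A^2$. Conjugation by the unitary in Eq. (5) gives

$$
\hat q\to e^{\lambda s}\hat q,\qquad
\hat p\to e^{-\lambda s}\big(\hat p-\kappa\nabla V(\hat q)\big),\qquad
\hat X_0\to\hat X_0,\qquad
\hat P_0\to\hat P_0-s(2\hat X_0+4\hat X_d),
$$

and likewise for the other pump.

Every fixed polynomial has finite norm on the vacuum. In bounding a monomial on $\phi_s$, each $\hat q$ therefore contributes $Ce^{\lambda s}$, each $\hat p$ contributes $C$, and each pump quadrature contributes $C(1+s)$. Thus

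$$
\|\hat R\phi_s\|\le\frac{C(1+s)e^{2\lambda s}}{\sqrt N}+\frac{Ce^{4\lambda s}}N\le\frac{C'(1+s)e^{2\lambda s}}{\sqrt N},\qquad
\|\hat b_\mu^\dagger\hat b_\mu\phi_s\|\le Ce^{2\lambda s}.
$$

Let $\delta=1-\langle\phi_s|\rho|\phi_s\rangle$. Only the component of $\hat R\phi_s$ orthogonal to $\phi_s$ contributes to $\langle\phi_s|[\hat R,\rho]|\phi_s\rangle$. The jump terms $\hat b_\mu\rho\hat b_\mu^\dagger$ are positive. The Cauchy–Schwarz inequality then gives

$$
\frac{d\delta}{ds}\le2\|\hat R\phi_s\|\sqrt\delta+\frac{C\Gamma e^{2\lambda s}}N .
$$

Since $\delta(0)=0$, integration yields

$$
\sqrt\delta\le\int_0^s\|\hat R\phi_{s'}\|\,ds'+\Big(\frac{C\Gamma e^{2\lambda s}}N\Big)^{1/2}.
$$

Tracing out the pumps cannot lower the fidelity, which proves Eq. (6). ∎

A fixed value of $\kappa$ is reached at $s=\ln N/(6\lambda)+O(1)$. There $\varepsilon=O(N^{-1/3}\ln^2N+\Gamma N^{-2/3})$. Conversion therefore dominates both Kerr phase diffusion and loss when

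$$
N\gg1,\qquad gN^{2/3}\gg\gamma . \tag{7}
$$

## IV. Diagnostics

For a normalized Wigner function $W$, we use the negative volume

$$
\mathcal N(\rho)=\int\max(0,-W)=\tfrac12\big(\|W\|_1-1\big).
$$

It is invariant under Gaussian unitaries. It is also lower semicontinuous in trace norm, by uniform convergence of Wigner functions and Fatou's lemma. For even or odd coherent states of large amplitude it tends to $1/\pi$ [14].

Besides the joint state, we consider the reduced state $\rho_+$ of the supermode

$$
\hat a_+=(\hat a_1+\dots+\hat a_n)/\sqrt n=\mathbf e\cdot\hat c,\qquad \mathbf e=(n,-1,\dots,-1)/\sqrt{nd}.
$$

The squeezing in Eq. (3) and the quadratic phase of the vacuum act separately on each Cartesian component of $q$. We can remove both without changing the joint or supermode negativity. In this frame $\psi_s$ becomes

$$
\psi(q)=G(q)e^{-i\kappa V(q)}. \tag{8}
$$

## V. Non-Gaussian state generation

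**Result 2.**

*(a) There are constants $c,\varepsilon_0>0$, depending only on $n$, such that $\varepsilon\le\varepsilon_0$ implies $\mathcal N(\rho_{\rm gen})\ge c\kappa^{n/2}-\frac12$. In particular, for $\Gamma=O(\sqrt N)$, $e^{\lambda s}=N^{1/4}/\ln N$ and large $N$,*

$$
\mathcal N(\rho_{\rm gen})\ge c\,N^{n/8}(\ln N)^{-3n/2}. \tag{9}
$$

*(b) Fix $\kappa>0$ and let $N\to\infty$ with $\Gamma=o(N^{2/3})$. Then $\liminf\mathcal N(\rho_+)>0$. For $n=2$,*

$$
\liminf_{\kappa\to\infty}\;\liminf_{N\to\infty}\;\mathcal N(\rho_+)\ge\frac1\pi . \tag{10}
$$

*(c) For $n=2$, in the same limit at fixed $\kappa$, the trace distance of each generated line from a thermal state tends to zero.*

The following subsections prove the three parts.

### A. Joint Wigner negativity

The Hessian form of $V$ at $q$ is $6\sum_xq_xw_x^2$. At $q=(n,-1,\dots,-1)$ it has eigenvalue $6(n-1)$ along $\mathbf e$ and $-6$ on the orthogonal complement within the hyperplane. It is thus nondegenerate.

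Let $\chi\ge0$ be a nonzero smooth function supported in a small ball around this point. The standard estimate for nondegenerate oscillatory integrals [15] gives

$$
\sup_p\Big|\int\chi(y)e^{-i\kappa V(y)/4-ip\cdot y}\,dy\Big|\le C\kappa^{-n/2}. \tag{11}
$$

Define an operator $\hat O$ by the kernel

$$
\langle q+\tfrac y2|\hat O|q-\tfrac y2\rangle=G(q)^2\chi(y)\,e^{-i\kappa[\nabla V(q)\cdot y+V(y)/4]} .
$$

Its Hilbert–Schmidt norm is independent of $\kappa$. By Eq. (11), its Weyl symbol is bounded by $C\kappa^{-n/2}$. The bracket equals $V(q+y/2)-V(q-y/2)$, so

$$
\langle\psi|\hat O^\dagger|\psi\rangle=\int G^4dq\int\chi(y)e^{-|y|^2/8}dy=:c_0>0 .
$$

In the frame of Eq. (8), $\|\rho_{\rm gen}-|\psi\rangle\langle\psi|\|_1\le2\sqrt\varepsilon$. Hence

$$
c_0-C\sqrt\varepsilon\le|{\rm Tr}\,\hat O^\dagger\rho_{\rm gen}|\le C\kappa^{-n/2}(1+2\mathcal N).
$$

At $e^{\lambda s}=N^{1/4}/\ln N$ we have $\varepsilon\to0$ and $\kappa\ge cN^{1/4}/\ln^3N$. This proves (a). The analogous square-root growth for one-mode cubic states is studied in Ref. [16].

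### B. Wigner signature in one supermode

Write $q=u\mathbf e+w$ with $w\perp\mathbf e$, and put $\beta=\kappa/\sqrt{nd}$. Then $w_0=0$ and

$$
\kappa V(q)=\beta\big[(n-1)u^3-3u|w|^2\big]+\kappa V(w).
$$

Tracing Eq. (8) over $w$ is a Gaussian integral. It gives

$$
W_+(u,p)=\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,K\big(p+3\beta(n-1)u^2\big),\qquad K(p)=\frac1{2\pi}\int f(y)e^{-ipy}dy,
$$

$$
f(y)=\frac{\exp[-y^2/8-i\beta(n-1)y^3/4]}{(1-6i\beta y)^{(n-1)/2}} . \tag{12}
$$

The negative volume of $W_+$ is that of $K$.

Suppose $K\ge0$. Then $f$ is a characteristic function, analytic for ${\rm Im}\,y>-1/(6\beta)$. A characteristic function analytic in a horizontal strip containing the real axis satisfies $|f(x+i\eta)|\le f(i\eta)$ throughout that strip [17]. However, at fixed $\eta>0$,

$$
\ln|f(x+i\eta)|=\Big[\tfrac34\beta(n-1)\eta-\tfrac18\Big]x^2+O(\ln|x|)\qquad(|x|\to\infty).
$$

This is unbounded above for large $\eta$, a contradiction. Thus $K$ takes negative values for every $\kappa>0$.

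For $n=2$, set $p=-3\beta y_0^2/4$ with $y_0>0$, and restore the integral over $w$:

$$
K=(2\pi)^{-3/2}\iint e^{-w^2/2-y^2/8}\,e^{-i\beta(y^3/4-3yw^2-3y_0^2y/4)}\,dy\,dw .
$$

The only stationary points are $(y,w)=(\pm y_0,0)$. Their Hessians have determinant $-9y_0^2$ and signature zero. The amplitude is Gaussian and the phase gradient grows quadratically, so the tails are negligible. Stationary phase gives

$$
K=\frac{2e^{-y_0^2/8}}{3\sqrt{2\pi}\,\beta y_0}\cos(\beta y_0^3/2)+O(\beta^{-2}),
$$

uniformly for $y_0$ in compact subsets of $(0,\infty)$.

We have $|dp|=\frac32\beta y_0\,dy_0$, and the negative part of the cosine has mean $1/\pi$. Therefore

$$
\liminf_{\beta\to\infty}\int\max(0,-K)\,dp\ge\frac1\pi\int_0^\infty\frac{e^{-y_0^2/8}}{\sqrt{2\pi}}dy_0=\frac1\pi .
$$

Result 1 and lower semicontinuity now prove (b).

### C. Individual comb lines

For $n=2$, let $|T\rangle$ be the two-mode squeezed vacuum produced by $\hat H_2$. Then $|\psi_s\rangle=e^{-i\kappa V(e^{-\lambda s}\hat q)}|T\rangle$, and $e^{-\lambda s}\hat q$ is a standard Gaussian vector in $|T\rangle$. Choose a polynomial $P$ within $\delta<1$ of $e^{-i\kappa V}$ in the $L^4$ norm of this Gaussian measure.

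Both components of $\hat q$ are linear combinations of $\hat a_2$, $\hat a_2^\dagger$ and $\hat p$. Drop the $\hat p$ terms from $P(e^{-\lambda s}\hat q)$. This defines an operator $\hat M$ on mode 2 alone. The dropped terms have vanishing norm on $|T\rangle$, because $\hat p$ is squeezed. Hence

$$
\|\hat MT-\psi_s\|\le\delta+o(1),\qquad\|(\hat M^\dagger\hat M-1)T\|\le C\delta+o(1).
$$

Any observable $\hat Y$ of mode 1 commutes with $\hat M$. It follows that

$$
\big|\langle\psi_s|\hat Y|\psi_s\rangle-\langle T|\hat Y|T\rangle\big|\le\big(C\delta+o(1)\big)\|\hat Y\| .
$$

The marginal of $|T\rangle$ is thermal, and $\delta$ is arbitrary. The same argument applies to mode 2. Together with Result 1, this proves (c).

## VI. Quantum-depleted dynamics for $n=2$

Depletion becomes macroscopic at

$$
s=\frac{\ln N}{2\lambda}+\sigma,\qquad\sigma\in\mathbb R\ \text{fixed}. \tag{13}
$$

Equation (6) gives no information at these times. We use the selection rule instead.

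**Result 3.** *Let $n=2$. For every fixed $\Gamma\ge0$ and $\sigma$, the converted fraction $\langle\hat n_1+\hat n_2\rangle/2N$ has a positive limit, and*

$$
\mathcal N_\infty(\sigma,\Gamma):=\liminf_{N\to\infty}\mathcal N(\rho_{\rm gen})>0 .
$$

*Moreover, $\liminf_{\sigma\to-\infty}\mathcal N_\infty(\sigma,\Gamma)\ge1/12$.*

### A. Pump depletion and photon-number statistics

Let $\Phi_\sigma$ be the classical flow of the scaled amplitudes $\zeta=\alpha/\sqrt N\in\mathbb C^4$:

$$
i\dot\zeta_\mu=\sum_{k+l-j=\mu}\bar\zeta_j\zeta_k\zeta_l-3\zeta_\mu . \tag{14}
$$

By Eq. (3), the fixed point $\zeta^*=(1,0,0,1)$ has exponents $\lambda$, $-\lambda$ and $0$, with real multiplicities $2$, $2$ and $4$.

The orbits that approach $\zeta^*$ exponentially in the past form its two-dimensional unstable manifold. The unstable exponents are equal and hence nonresonant, so the flow on this manifold can be linearized [18]. It is therefore the image of a smooth map $\Psi:\mathbb C\to\mathbb C^4$ with

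$$
\Phi_\sigma\Psi(z)=\Psi(e^{\lambda\sigma}z),\qquad\Psi(z)=(1,\,e^{-i\pi/3}z,\,e^{-i\pi/3}\bar z,\,1)+O(|z|^2).
$$

Put $I(z)=(|\Psi_1|^2,|\Psi_2|^2)$. Let $Z$ be a centered isotropic complex Gaussian with $\mathbb E|Z|^2=1/3$, and set $Z_\sigma=e^{\lambda\sigma}Z$. Write $\hat{\mathbf n}=(\hat n_1,\hat n_2)$. The Appendix proves that, for bounded continuous $h\ge0$,

$$
\langle h(\hat{\mathbf n}/N)\rangle\to\mathbb E\,h(I(Z_\sigma)), \tag{15}
$$

$$
\limsup_{N\to\infty}\langle(1-\hat\Pi)\,h(\hat{\mathbf n}/N)\rangle\le C\Gamma\,\mathbb E\big[|Z_\sigma|^2h(I(Z_\sigma))\big], \tag{16}
$$

where $C$ is an absolute constant.

Let $S=I_1+I_2$ and $D=I_1-I_2$. Equation (15) and the Poissonian tails show that the converted fraction tends to $\frac12\mathbb E\,S(Z_\sigma)>0$.

Equation (14) gives

$$
\dot D=6\,{\rm Im}\big(\bar\zeta_1^2\zeta_0\zeta_2-\bar\zeta_2^2\zeta_1\zeta_3\big)=-6\,{\rm Im}\,z^3+O(|z|^4).
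$$

Integrating along the orbit yields $D=-\frac2{\sqrt3}{\rm Im}\,z^3+O(|z|^4)$. Since $S=2|z|^2+O(|z|^3)$,

$$
\frac{\sqrt6\,|D|}{S^{3/2}}=|\sin(3\arg z)|+O(|z|). \tag{17}
$$

Weakly converted trajectories are thus confined to a cusp in the $(S,D)$ plane.

### B. Wigner signature of $\mathbb Z_3$ interference

Fringes between amplitudes $\alpha$ and $\omega\alpha$ lie at their midpoint, where the intensity is four times smaller. We now make this quantitative.

With $x_\mu=(1-w_\mu)/(1+w_\mu)$ and ${\rm Re}\,w_\mu\ge0$, the Laplace transform of the Fock-state Wigner functions gives the exact identity

$$
\int W\,e^{-2w_1|\alpha_1|^2-2w_2|\alpha_2|^2}=\frac{\langle x_1^{\hat n_1}x_2^{\hat n_2}\rangle}{(1+w_1)(1+w_2)} . \tag{18}
$$

We use two choices of $w_\mu$, with fixed $\eta_\mu\ge0$.

- For $w_\mu=\eta_\mu/2N$, we have $x_\mu=e^{-\eta_\mu/N+O(N^{-2})}$, and the denominator tends to $1$.
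- For $w_{1,2}=\eta_{1,2}/2N\pm i\sqrt3$, we have $x_{1,2}=\omega^{\mp1}e^{-\eta_{1,2}/4N+O(N^{-2})}$, and the denominator tends to $4$.

Let $h(I)$ be a polynomial in $e^{-I_1},e^{-I_2}$ with $0\le h\le1$. Consider

$$
F=h\Big(\frac{|\alpha_1|^2}N,\frac{|\alpha_2|^2}N\Big)\Big[1-\cos\big(2\sqrt3(|\alpha_1|^2-|\alpha_2|^2)\big)\Big].
$$

By linearity, and because $\langle\hat n_\mu\rangle\le2N$,

$$
\int WF=\langle h(\hat{\mathbf n}/N)\rangle-\tfrac14\Big\langle\cos\frac{2\pi(\hat n_1-\hat n_2)}3\;h(\hat{\mathbf n}/4N)\Big\rangle+o(1).
$$

The cosine operator equals $1-\frac32(1-\hat\Pi)$. Also $0\le F\le2$, so $\int WF\ge-2\mathcal N$.

Insert Eqs. (15) and (16), and take $N\to\infty$. Then let $h$ tend boundedly to the indicator of a relatively open set $B\subset[0,\infty)^2$, which is possible by the Weierstrass theorem. With $I=I(Z_\sigma)$, we obtain

$$
\mathcal N_\infty\ge\tfrac18\,\mathbb P(I\in4B)-\tfrac12\,\mathbb P(I\in B)-C\Gamma\,\mathbb E\big[|Z_\sigma|^2\,\mathbf 1_{I\in4B}\big]. \tag{19}
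$$

### C. Survival of the negativity

A cusp contracted by a factor of four protrudes from the original cusp. Some fringes therefore lie where there is almost no positive background. To use this, fix $\theta\in(\frac12,1)$ and $r>0$, and take

$$
B=\{S<r/4,\ \sqrt6|D|>2\theta S^{3/2}\},\qquad4B=\{S<r,\ \sqrt6|D|>\theta S^{3/2}\}.
$$

By Eq. (17), there is $z_0>0$, independent of $r$, such that $I(z)\notin B$ and $S(z)\ge|z|^2$ for $|z|\le z_0$.

The flow preserves $|\zeta|^2=2$, and the generated components of Eq. (14) vanish at $\zeta_1=\zeta_2=0$. Hence $|\dot S|\le CS$. Following an orbit outward from $|z|=z_0$ gives $S(z)\ge c|z|^{-k}$ for $|z|\ge z_0$, with some $k>0$.

Consequently, $|z|\ge z_0$ and $S<r$ together force $|z|>(c/r)^{1/k}$. The Gaussian probability of this event vanishes faster than any power of $r$, even when weighted by $|z|^2$.

As $r\to0$, the last two terms of Eq. (19) are therefore $O(r^2)$. The first term is at least $cr$. Indeed, by Eq. (17), the event $I\in4B$ contains sectors of fixed angle and radius of order $\sqrt r$ in the $z$ plane. Choosing $r$ small proves $\mathcal N_\infty>0$.

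Finally, take $r=\infty$ and let $\sigma\to-\infty$. The last two terms of Eq. (19) vanish, while

$$
\mathbb P(I\in4B)\to\mathbb P\big(|\sin(3\arg Z)|>\theta\big)=1-\frac2\pi\arcsin\theta .
$$

Letting $\theta\to\frac12$ gives $\frac18\cdot\frac23=\frac1{12}$. This completes the proof of Result 3. ∎

## VII. Conclusion

Uncompensated SPM and XPM do not prevent Wigner negativity in the model of Ref. [3]. Under condition (7), every branch with $n\ge2$ produces a nearly pure $\mathbb Z_{n+1}$-symmetric state whose joint negativity can be made arbitrarily large. For $n=2$, one supermode asymptotically attains the negative volume of an ideal cat while each line looks thermal. The $\mathbb Z_3$ interference also survives macroscopic depletion at any fixed $\gamma/g$.

As in Ref. [3], "cat-like" refers to phase-space interference. The states are not superpositions of $n+1$ coherent states.

The results are asymptotic, and we have not evaluated the constants. They therefore do not conflict with the simulations at $N=9$. They concern the intracavity field with the mode truncation of Ref. [3]. The states of Sec. V are strongly squeezed, so low-loss extraction is a separate problem [9,16]. Times between the windows of Results 1 and 3, and the depleted regime for $n\ge3$, remain open.

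## Appendix: Semiclassical limit at the depletion time

Here $n=2$, $\Gamma$ is fixed and $s=O(\ln N)$. Let $\mathbb E_s$ denote the average of a function of $\zeta$ over the Husimi distribution $Q$ in the rotating frame. Let $v$ be the vector field of Eq. (14).

The correspondences $\hat a^\dagger\rho\leftrightarrow\bar\alpha Q$ and $\hat a\rho\leftrightarrow(\alpha+\partial_{\bar\alpha})Q$ turn Eq. (1) into an exact second-order equation. Its leading term is classical transport. Since $N/A^2=1+O(s/N)$, every $C^2$ function $f$ that is constant outside a fixed bounded set obeys

$$
\frac d{ds}\mathbb E_sf=\mathbb E_s[v\cdot\nabla f]+\frac1N\mathbb E_s[L_sf],\qquad|L_sf|\le C(1+s)\big(|\nabla f|+|\nabla^2f|\big). \tag{A1}
$$

**Growth of fluctuations.** Put $\xi=\zeta-\zeta^*$. Choose a Euclidean norm in which the $q$, $p$ and pump blocks are orthogonal. Rescale the pump momenta so that the nilpotent pump block has norm at most $\lambda$. Then $y=|\xi|^2$ satisfies $v\cdot\nabla y\le2\lambda y(1+b\sqrt y)$ for $y\le1$, with some $b>0$.

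The increasing function $J(y)=y/(1+b\sqrt y)^2$ consequently satisfies $v\cdot\nabla J\le2\lambda J$ there. Let $\Theta$ be smooth, concave, nondecreasing, equal to the identity near zero, and constant above $J(1)$. Then $f=\Theta(J)$ is $C^2$, is comparable to $\min(y,1)$, and obeys $v\cdot\nabla f\le2\lambda f$ everywhere.

Since $\mathbb E_0f=O(1/N)$, Eq. (A1) and Gronwall's inequality give

$$
\mathbb E_s\min(|\xi|^2,1)\le Ce^{2\lambda s}/N . \tag{A2}
$$

The total photon number is Poissonian, so the region $|\zeta|^2>3$ contributes only $O(1/N)$ to $\mathbb E_s|\zeta|^2$. Hence also

$$
\langle\hat n_1+\hat n_2\rangle\le Ce^{2\lambda s}. \tag{A3}
$$

**Support of the limit.** The Husimi laws are tight. Take a subsequence converging to a measure $m$ at $\sigma=0$. Apply Eq. (A1) to test functions transported by the flow. Over finite intervals the error vanishes, so the limit at every $\sigma$ is the image of $m$ under $\Phi_\sigma$.

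By Eq. (A2),

$$
\mathbb E_m\sum_{k\ge0}e^{\lambda k}\min\big(|\Phi_{-k}\zeta-\zeta^*|^2,1\big)<\infty .
$$

Almost every orbit thus approaches $\zeta^*$ exponentially in the past. Hence $m$ is the law of $\Psi(Z)$ for some random $Z$.

**Law of $Z$.** The linear unstable coordinate is

$$
z(\xi)=\frac i{\sqrt3}\big(e^{-i\pi/3}\xi_1-e^{i\pi/3}\bar\xi_2\big).
$$

It satisfies $v\cdot\nabla z=\lambda z+O(|\xi|^2)$, and $Z=\lim_{\sigma\to-\infty}e^{-\lambda\sigma}z(\Phi_\sigma\zeta-\zeta^*)$.

Take $\ell\in C_c^\infty(\mathbb C)$ and a smooth cutoff $\chi$ equal to one near $\xi=0$. Put $f_s=\ell(\sqrt Ne^{-\lambda s}z)\,\chi(\xi)$. For $e^{\lambda s}\le\sqrt N$, Eqs. (A1) and (A2) give

$$
\Big|\frac d{ds}\mathbb E_sf_s\Big|\le\frac{Ce^{\lambda s}}{\sqrt N}+C(1+s)e^{-2\lambda s}.
$$

Between a fixed time $s_1$ and the time (13) with $\sigma\le0$, the average therefore changes by at most $Ce^{\lambda\sigma}+C(1+s_1)e^{-2\lambda s_1}$.

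By Result 1, the generated state at $s_1$ converges to the squeezed vacuum. The Husimi law of $\sqrt Ne^{-\lambda s_1}z$ thus converges to an isotropic Gaussian of mean square $(1+e^{-2\lambda s_1})/3$. Let $N\to\infty$, and then $s_1\to\infty$ and $\sigma\to-\infty$. This identifies $Z$ as the Gaussian of Sec. VI, independently of the subsequence.

Given the photon numbers, each Husimi intensity $|\alpha_\mu|^2$ has mean and variance $n_\mu+1$. After division by $N$, intensities and photon numbers therefore have the same limit law. This proves Eq. (15).

**Violation of the selection rule.** The positive operator $\rho'=(1-\hat\Pi)\rho$ obeys the same master equation as $\rho$, with the additional term

$$
\frac\Gamma{A^2}\sum_{\mu=1,2}\big[(1-\hat\Pi)\hat a_\mu\rho\hat a_\mu^\dagger-\hat a_\mu\rho'\hat a_\mu^\dagger\big]\le\frac\Gamma{A^2}\sum_{\mu=1,2}\hat a_\mu\rho\hat a_\mu^\dagger .
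$$

The inequality holds because $\hat a_\mu\rho\hat a_\mu^\dagger$ commutes with $\hat\Pi$. Equation (A3) then gives ${\rm Tr}\,\rho'\le Ce^{2\lambda\sigma_0}$ at $\sigma=\sigma_0$.

Let $\mathbb E'_s$ be the Husimi average for $\rho'$. For smooth compactly supported $f\ge0$,

$$
\frac d{ds}\mathbb E_s'f\le\mathbb E_s'[v\cdot\nabla f]+\Gamma\,\mathbb E_s\big[(|\zeta_1|^2+|\zeta_2|^2)f\big]+o(1).
$$

Transport $f$ by the flow and integrate from $\sigma_0$ to $\sigma$. Taking $N\to\infty$ and then $\sigma_0\to-\infty$ gives

$$
\limsup_{N\to\infty}\mathbb E_s'f\le\Gamma\,\mathbb E\Big[f(\Psi(Z_\sigma))\int_{-\infty}^\sigma S(Z_{\sigma'})\,d\sigma'\Big].
$$

Since $S(z)\le C|z|^2$ for all $z$, the integral is at most $C|Z_\sigma|^2$. Tightness extends the bound to bounded continuous $f\ge0$. Passing from intensities to photon numbers as above proves Eq. (16).
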